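\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\xp}{x_{P}}
\newcommand{\Real}{\mathrm{Re}\,}

\title{\bf Rapidity Gaps and Nuclear Shadowing\\ with High Energy Leptons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gribov's theorem fixes nuclear shadowing from diffraction only for double
scattering. The higher terms, which matter in heavy nuclei, have had to be
modelled. It is shown here that they can be eliminated by comparing
nuclei. For nuclei of equal uniform density, the fraction $f_A$ of rapidity
gap events and the shadowing ratio $R_A$ obey $f_A\ge|1-R_{8A}/R_A|$. This
holds to all orders in multiple scattering, at any coherence length, and for
any Fock content of the photon and any phases of the amplitudes. It becomes an
equality for frozen configurations with imaginary amplitudes, and the
departure from equality is bounded explicitly. A companion inequality bounds
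diffraction on the heaviest available nucleus by its inclusive $A$-dependence
and by proton data. Extensions to arbitrary density profiles are derived.
\end{abstract}

\section{Introduction}

The passage of a virtual photon through a nucleus depends on three invariants.
They are built from the photon momentum $q$, the nucleon momentum $p$ and the
mass $M_X$ of the hadronic state into which the photon converts:
\[
Q^2=-q^2,\qquad x_{Bj}=\frac{Q^2}{2pq},\qquad \xp=\frac{Q^2+M_X^2}{2pq}.
\]
In the target rest frame the conversion transfers the longitudinal momentum
$\Omega=M\xp$, where $M$ is the nucleon mass. Comparing the coherence length
$1/\Omega$ with the nuclear diameter $2r_A$ gives three regions:
\begin{itemize}
\item the frozen region ($2Mr_A\xp\ll1$), where the state does not change
between collisions;
\item the transition region ($2Mr_A\xp\sim1$), where propagation and
rescattering compete;
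\item the incoherent region ($2Mr_A\xp\gg1$), where distant nucleons do not
interfere.
\end{itemize}
An inclusive measurement sums over $M_X$. It therefore involves all three
regions, however small $x_{Bj}$ is.

Krasny \cite{Krasny} proposed to use nuclei as filters of adjustable thickness
for the Fock states of the photon. His program calls for ions evenly spaced in
$A^{1/3}$. Among its observables are the shadowing ratio and the gap fraction,
\[
R_A=\frac{\sigma_A}{A\sigma_N},\qquad f_A=\frac{\sigma_A^D}{\sigma_A}.
\]
Here $\sigma_N$ and $\sigma_A$ are total cross sections, and $\sigma_A^D$ is
the coherent diffractive cross section summed over all masses.

This paper shows that the two measurements constrain each other without a
model of the rescattering. For uniform nuclei of equal density the main result
is
\begin{equation}\label{main}
(1-f_A)R_A\;\le\;R_{8A}\;\le\;\sqrt{1+\eta^2}\,(1-f_A)R_A
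+2Mr_A\max_{A'\le A}\left(\bar x_P fR\right)_{A'} .
\end{equation}
Here $\eta$ bounds the ratio of real to imaginary parts of forward amplitudes,
and $\bar x_P$ is the mean $\xp$ of the gap events. The lower bound contains
no parameter. It is a special case of an inequality for any three nuclei whose
values of $A^{1/3}$ add up.

\section{Comments on the present theory of shadowing and diffraction}

Gribov \cite{Gribov} expressed the double scattering correction to $\sigma_A$
through diffraction on one nucleon. Scattering on three or more nucleons
involves amplitudes $XN\to X'N$, which are not measured; see the recent review
\cite{review}. They have been represented by an effective cross section
\cite{KK,FGS}, by fan diagrams \cite{AKST}, and by colour dipoles propagating
with a finite coherence length \cite{KRT}.

The choice matters for diffraction on heavy ions, a key measurement of the
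Electron-Ion Collider \cite{YR}. The diffractive fraction on a heavy nucleus,
divided by that on the proton, is predicted to be $1.5$--$2$ in saturation
models and $0.5$--$1$ in the leading twist model. Guzey and Strikman \cite{GS}
trace this difference to the assumed rescattering cross section. Recent
calculations \cite{LMR,Sartre} also rest on a specified dipole amplitude.

The closest earlier statement is due to Nikolaev, Zakharov and Zoller
\cite{NZZ}. For frozen dipoles they found that coherent diffraction nearly
equals the shadowing deficit in light nuclei, falls below it in heavier ones,
and reaches half of the total cross section for a black disc. Frozen
configurations with a real $S$-matrix $S$ also obey the textbook identity
$2(1-S)-(1-S)^2=1-S^2$, which is used in the small-$x$ theory of diffraction
\cite{KL,KW}. For $\eta=\Omega=0$, Eq.~(\ref{main}) is this identity read as a
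relation between two nuclei.

The identity fails when the amplitudes have real parts or the states propagate
between collisions. The new content of this paper is what replaces it. The
method, composing the scattering matrices of successive layers, is borrowed
from optics. I know of no earlier all-order lower bound on nuclear diffraction
in terms of shadowing that holds outside the frozen region.

\section{Electron-nucleus scattering at any coherence length}

The framework is Glauber--Gribov multiple scattering with arbitrarily many
coupled channels. Its assumptions are the following.
\begin{itemize}
\item The photon couples in lowest order. It travels at fixed impact parameter
$b$ and meets static nucleons in the order of their longitudinal positions.
Nucleon spin flip is neglected.
\item The nucleus is large. The amplitude at $b$ is that of a flat layer with
the matter profile found along this line. Corrections of order $1/A$ from the
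fixed number of nucleons are dropped.
\item The interaction is unitary and invariant under parity and time reversal.
\end{itemize}
The hadronic states ($q\bar q$, $q\bar qg$, \dots) form a Hilbert space
$\mathcal H$, on which $\Omega\ge0$ is an operator. Masses are cut off at any
finite value and all operators are taken bounded. No result depends explicitly
on the cut. The scattering operator need not commute with $\Omega$.

Consider a layer $X$ of nucleons in a fixed configuration. The part of its
$S$-matrix that leaves all nucleons intact acts on (photon)$\,\oplus\,\mathcal
H$ as
\[
S_X=\begin{pmatrix}1-e^2\Gamma_X&-e\chi_X^{T}\\ -e\phi_X&U_X\end{pmatrix},
\qquad \|U_X\|\le1 .
\]
The vector $\phi_X$ is the amplitude for photon $\to$ hadrons, and $\chi_X$ is
that for hadrons $\to$ photon. The operator $U_X$ contains all rescatterings
and the free phases $e^{-i\Omega\Delta z}$. The factors $e$ are dropped from
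now on.

Use a basis that is real under time reversal combined with $z\to-z$, with the
photon linearly or longitudinally polarised. Write $a\cdot b=\sum_n a_nb_n$
without complex conjugation, so that $|a\cdot b|\le\|a\|\,\|b\|$. In this
basis $\Omega$ is real and the $S$-matrix of each nucleon is symmetric.
Transposition therefore reverses the order of the nucleons. For the mirror
image $\bar X$ of the layer this gives the reciprocity relation
\begin{equation}\label{rec}
\chi_X=\phi_{\bar X}.
\end{equation}
If $X$ is followed by $Y$, then $S_{XY}=S_YS_X$. To lowest order in $e$,
\begin{equation}\label{comp}
\Gamma_{XY}=\Gamma_X+\Gamma_Y-\chi_Y\cdot\phi_X,\qquad
\phi_{XY}=\phi_Y+U_Y\phi_X .
\end{equation}
Let $\langle\ \rangle$ denote the average over configurations. The total and
coherent diffractive cross sections per unit area are
$\sigma=2\,\Real\langle\Gamma\rangle$ and $D=\|\langle\phi\rangle\|^2$. By
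closure, $\langle\|\phi\|^2\rangle$ is the diffractive cross section with
nuclear break-up included.

A \emph{uniform nucleus} will mean a sphere of radius $r_A=r_0A^{1/3}$, cut
out of matter whose distribution is invariant under translations and
reflections. All uniform nuclei are made of the same matter.

\paragraph{Result 1: three nuclei.}
\emph{Let $a_i=A_i^{1/3}$ and $a_3=a_1+a_2$. For uniform nuclei of independent
nucleons,}
\begin{align}
|a_3R_3-a_1R_1-a_2R_2|&\le2\sqrt{a_1R_1f_1\;a_2R_2f_2}\,,\label{tri}\\
\sqrt{a_3R_3f_3}&\le\sqrt{a_1R_1f_1}+\sqrt{a_2R_2f_2}\,.\label{sub}
\end{align}
\emph{For $a_1=a_2$, Eq.~(\ref{tri}) reads}
\begin{equation}\label{eight}
f_A\ge\left|1-R_{8A}/R_A\right| .
\end{equation}
\emph{With arbitrary nucleon correlations the same inequalities hold, provided
that $f$ includes the break-up events.}

\medskip\noindent\emph{Proof.}
The line at $b=r\sqrt{1-u^2}$ crosses a sphere of radius $r$ over the length
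$2ru$, and $d^2b=\pi r^2\,2u\,du$. Denote by a bar the average over $0<u<1$
with weight $2u$. Then
\begin{equation}\label{bars}
\bar\sigma_i=\frac{\sigma_N}{\pi r_0^2}\,a_iR_i,\qquad
\bar D_i=f_i\,\bar\sigma_i .
\end{equation}
At each $u$, the chord of nucleus 3 consists of a layer $X$ distributed as the
chord of nucleus 1, followed by a layer $Y$ distributed as the chord of
nucleus 2. By (\ref{comp}) and (\ref{rec}),
\[
\sigma_3-\sigma_1-\sigma_2=-2\,\Real\langle\phi_{\bar Y}\cdot\phi_X\rangle ,
\]
and $\bar Y$ has the same distribution as $Y$.

For independent nucleons the average factorises, so the right side is at most
$2\sqrt{D_1D_2}$ in modulus. The Schwarz inequality in $u$ and (\ref{bars})
then give (\ref{tri}). For correlated nucleons, apply the Schwarz inequality
jointly in $u$ and in the configuration. This replaces $D$ by
$\langle\|\phi\|^2\rangle$.

The second relation in (\ref{comp}) gives
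$\|\phi_{XY}\|\le\|\phi_Y\|+\|\phi_X\|$. For independent nucleons the same
holds for the averaged amplitudes, since $\|\langle U_Y\rangle\|\le1$.
Minkowski's inequality yields (\ref{sub}) in both cases. $\square$

\medskip
Inequality (\ref{tri}) is saturated at both extremes of the interaction
strength, for all $a_1$ and $a_2$.
\begin{itemize}
\item For weak, frozen, purely absorptive scattering, $1-R=fR=ca$ to first
order in a constant $c$. Both sides equal $2ca_1a_2$. This is Gribov's
relation.
\item For a black disc, $aR=k$ is constant and $f=1/2$. Both sides equal $k$.
\end{itemize}

\medskip
From here on the nucleons are independent, with density $\rho(z)$ along the
line, and $\Gamma,\phi$ denote averaged amplitudes. Integrate $1-S$ for one
nucleon over its transverse position. The result is a complex symmetric
operator
\[
N=\begin{pmatrix}\gamma&v^T\\ v&B\end{pmatrix}=N_1+iN_2 ,
\]
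with $N_1,N_2$ real. Unitarity gives $N_1\ge0$. Two of its entries are
measured on the nucleon:
\[
\sigma_N=2\,\Real\gamma,\qquad
\|v\|^2=4\pi\,\frac{d\sigma_N^D}{dt}\Big|_{\rm forward}.
\]
The rescattering operator $B$ is the unknown one. Adding a layer of length
$dz$ in (\ref{comp}) gives the usual coupled-channel equations,
\begin{equation}\label{opt}
\phi'=\rho\,(v-B\phi)-i\Omega\phi,\qquad \Gamma'=\rho\,(\gamma-v\cdot\phi),
\end{equation}
with $\phi=\Gamma=0$ at the entrance. The models of \cite{FGS,KRT} correspond
to particular choices of $\mathcal H$, $v$ and $B$.

Define the thickness $T_A(b)=\int\rho\,dz$, its mean $\tau_A$, and the double
scattering parameter $\delta_A$:
\[
\tau_A=\frac1A\int d^2b\,T_A^2,\qquad
\delta_A=\frac{\tau_A\|v\|^2}{\sigma_N}.
\]
Equation (\ref{eight}) says nothing about gold or lead, which have no heavier
partner. The next result covers them.

\paragraph{Result 2: the heaviest nucleus.}
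\emph{For uniform nuclei,}
\begin{equation}\label{slope}
f_A\ \ge\ \frac{1}{4\,\delta_AR_A}
\left(1-R_A-3\,\frac{dR_A}{d\ln A}\right)^{2}.
\end{equation}

\noindent\emph{Proof.}
Let $F(T)$ be the value of $\sigma$ for a uniform layer of thickness $T$. By
(\ref{opt}), $F'(T)=\sigma_N-2\,\Real v\cdot\phi$. Replacing $A$ by
$\lambda^3A$ multiplies the thickness at fixed $u$ by $\lambda$, so that
\[
\lambda R_{\lambda^3A}=\frac1{A\sigma_N}\int d^2b\,F(\lambda T_A).
\]
Differentiate at $\lambda=1$ and use $\int d^2b\,T_A=A$:
\[
1-R_A-3\frac{dR_A}{d\ln A}
=\frac{2}{A\sigma_N}\int d^2b\;T_A\,\Real v\cdot\phi .
\]
We have $\int d^2b\,\|\phi\|^2=A\sigma_NR_Af_A$. By the Schwarz inequality the
right side is therefore at most $2\sqrt{\delta_AR_Af_A}$ in modulus.
$\square$

\medskip
Little is lost in this bound. Take the two-component model of \cite{FGS,GS}
with $\eta=\Omega=0$, in which $v$ is an eigenvector of $B$. Then
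$\phi\propto h(u)\,v$, with $h=1-e^{-cu}$ for some $c>0$. The ratio of the
bound to the true $f_A$ is the squared cosine of the angle between the
functions $h(u)$ and $u$, in the measure $u\,du$ on $[0,1]$.

Since $h$ is concave and increasing with $h(0)=0$, it is a positive mixture of
the functions $\min(u,t)$, $0<t\le1$. For each of these the squared cosine is
\[
\frac89\,\frac{(1-t^3/4)^2}{1-t^2/2}\ \ge\ \frac89 .
\]
Functions within a given acute angle of $u$ form a convex cone, so the same
holds for $h$. The bound (\ref{slope}) is thus at least $8/9$ of the true
value. In this limit the leading twist model lies within a factor $9/8$ of the
smallest gap fraction that its shadowing and its proton input allow.

\medskip
To bound the departure from equality in (\ref{eight}), assume that no state
has a ratio of real to imaginary forward amplitude larger than $\eta$. This
means
\begin{equation}\label{eta}
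-\eta N_1\le N_2\le\eta N_1 .
\end{equation}
Let $n=\sigma-D$ be the cross section per unit area that is not coherently
diffractive. Let $W=\phi^\dagger\Omega\phi$, which is $M$ times the
$\xp$-weighted diffractive cross section per unit area.

\paragraph{Result 3: the two-sided relation.}
\emph{For any mirror-symmetric profile $X$,}
\begin{equation}\label{two}
n_X\ \le\ \tfrac12\sigma_{XX}\ \le\ \sqrt{1+\eta^2}\;n_X+2\int_XW(z)\,dz .
\end{equation}
\emph{For uniform nuclei this implies Eq.~(\ref{main}).}

\medskip\noindent\emph{Proof.}
Write $\phi=\xi+i\zeta$ with real $\xi$ and $\zeta$. Equations (\ref{rec}) and
(\ref{comp}) give the exact identity
\begin{equation}\label{ident}
\tfrac12\sigma_{XX}=\sigma_X-\Real\phi\cdot\phi=n_X+2\|\zeta\|^2 .
\end{equation}
This proves the lower bound. It remains to bound $\|\zeta\|^2$.

Introduce the real vectors $P=(1,-\xi)$ and $Z=(0,\zeta)$. Put
$\alpha^2=P\cdot N_1P$ and $\beta^2=Z\cdot N_1Z$, with $\alpha,\beta\ge0$. The
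two components of $N(P-iZ)$ are $\gamma-v\cdot\phi$ and $v-B\phi$. Hence
(\ref{opt}) gives
\[
n'=2\rho\,(\alpha^2+\beta^2),\qquad
(\|\zeta\|^2)'=2\rho\,(Z\cdot N_2P-\beta^2)-2\,\zeta\cdot\Omega\xi .
\]
Three estimates apply.
\begin{itemize}
\item Polarising (\ref{eta}) gives
$|Z\cdot N_2P|\le\frac\eta2(\alpha^2+\beta^2)$. Rescaling $Z\to tZ$,
$P\to P/t$ and minimising over $t$ improves this to $\eta\alpha\beta$.
\item With $c=(\sqrt{1+\eta^2}-1)/2$ we have $4c(1+c)=\eta^2$. Therefore
$\eta\alpha\beta-\beta^2\le c\,(\alpha^2+\beta^2)$.
\item Since $\Omega\ge0$, we have
$2|\zeta\cdot\Omega\xi|\le\xi\cdot\Omega\xi+\zeta\cdot\Omega\zeta=W$.
\end{itemize}
Thus $(\|\zeta\|^2)'\le c\,n'+W$. Integrating and inserting the result in
(\ref{ident}) proves (\ref{two}).

For a uniform sphere of radius $r$ we have
$\bar\sigma=\frac43\rho r\sigma_NR$ and
$\bar W=M\bar x_Pf\,\bar\sigma$. The doubled chords of $A$ are the chords of
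$8A$. The average of the last term of (\ref{two}) is
\[
2\int_0^1 2u\,du\int_0^{2r_Au}W(L)\,dL
=4\int_0^{r_A}dr\int_0^1 2u^2\,W(2ru)\,du\le4\int_0^{r_A}\bar W(r)\,dr .
\]
Bound $\bar x_PfR$ by its maximum and divide by $\frac43\rho r_A\sigma_N$.
This gives (\ref{main}). $\square$

\medskip
The factor $\sqrt{1+\eta^2}$ is $1.014$ for $\eta=0.17$ and $1.044$ for
$\eta=0.3$. The last term of (\ref{main}) turns the qualitative condition
$x_{Bj}<1/(2Mr_A)$ of \cite{Krasny} into an error bound. The relevant variable
is $\bar x_P$, which is larger than $x_{Bj}$ and can be measured.

\section{Electron-nucleus scattering with realistic densities}

Real nuclei have diffuse edges, and light ones are more dilute than heavy
ones. Let $A$ and $A'$ now have arbitrary spherical densities, supported in
balls of volume $V_A$ and $V_{A'}$. Choose any reference density $\rho_0$ and
define the geometrical quantities
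\[
\Psi_A(t)=\frac1A\int d^2b\,(T_A-t)_+,\qquad
\ell_A=\frac1A\int_{V_A}d^3r\left|1-\frac{\rho_A}{\rho_0}\right|,
\]
\[
d=\int_0^\infty|\Psi_{A'}(t)-\Psi_A(t/2)|\,dt .
\]
Let $w$ be the largest value reached by $W$ along the chords of $A'$, along
the doubled chords of $A$, and along layers of density $\rho_0$ with the same
thicknesses.

\paragraph{Result 4: any profile and any coherence length.}
\emph{With $\epsilon=2\,[\,\|v\|^2d+w(\ell_A+\ell_{A'})\,]/\sigma_N$,}
\begin{equation}\label{gen}
(1-f_A)R_A-\epsilon\ \le\ R_{A'}\ \le\
\sqrt{1+\eta^2}\,(1-f_A)R_A+\epsilon+\frac{2wV_A}{A\sigma_N}.
\end{equation}
For uniform nuclei of density $\rho_0$ with $A'=8A$, $\epsilon$ vanishes.

\medskip\noindent\emph{Proof.}
Let $\Gamma_*(t)$ and $\phi_*(t)$ belong to a layer of density $\rho_0$ and
thickness $t$, and put $F=2\,\Real\Gamma_*$. For a profile $\rho$ of thickness
$T$, let $t(z)$ be the thickness remaining beyond $z$. The function
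\[
H(z)=\Gamma(z)+\Gamma_*(t(z))-\phi_*(t(z))\cdot\phi(z)
\]
equals $\Gamma_*(T)$ at the entrance and the true amplitude at the exit.
Differentiate it using (\ref{opt}) and $t'=-\rho$. All terms containing
$\gamma$, $v$ or $B$ cancel, leaving
\[
H'=i\,(1-\rho/\rho_0)\,\phi_*\cdot\Omega\phi .
\]
Since $|\phi_*\cdot\Omega\phi|\le w$,
\begin{equation}\label{duh}
|\sigma-F(T)|\le2w\int|1-\rho/\rho_0|\,dz .
\end{equation}
Next, $F''(t)=-2\,\Real v\cdot e^{-t(B+i\Omega/\rho_0)}v$, and the exponential
is a contraction. Hence $|F''|\le2\|v\|^2$. Taylor's formula
$F(T)=\sigma_NT+\int(T-t)_+F''(t)\,dt$ then gives
\begin{equation}\label{tay}
\left|\frac1{A'}\int d^2b\,F(T_{A'})-\frac1{2A}\int d^2b\,F(2T_A)\right|
\le2\|v\|^2d .
\end{equation}
Apply (\ref{duh}) to the chords of $A'$ and to the doubled chords of $A$, and
combine with (\ref{tay}). It follows that $R_{A'}$ differs from
$(2A\sigma_N)^{-1}\int d^2b\,\sigma_{XX}$ by at most $\epsilon$, where $X$
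runs over the chords of $A$. Integrating (\ref{two}) over $b$ completes the
proof. $\square$

\medskip
The term $\epsilon$ is a worst-case estimate and need not be small for light
nuclei. For frozen configurations with imaginary amplitudes the geometry can
be treated sharply. Define
\[
G_A(s)=\frac1{As}\int d^2b\,\bigl(1-e^{-sT_A}\bigr),\qquad
\kappa(s)=\frac{G_A(s)-G_{A'}(s)}{G_A(s)-G_A(2s)} .
\]
Two profiles are called \emph{similar}, with thickness ratio $\lambda$, if
$T_{A'}(b)=\lambda T_A(b/c)$ for some constant $c$.

\paragraph{Result 5: any two nuclei in the frozen region.}
\emph{For $\eta=\Omega=0$,}
\begin{equation}\label{sharp}
\inf_{s>0}\kappa(s)\ \le\ \frac{1-R_{A'}/R_A}{f_A}\ \le\ \sup_{s>0}\kappa(s),
\end{equation}
\emph{and neither limit can be improved. For similar profiles the two limits
are $\lambda-1$ and $2(1-1/\lambda)$, in increasing order.}

\medskip\noindent\emph{Proof.}
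Now $v$ is real and $B\ge0$. Let $\nu$ be the spectral measure of $B$ in the
vector $v$. It has no atom at zero, because $N\ge0$. Solving (\ref{opt}) gives
\[
R_A=1-\frac2{\sigma_N}\int\frac{\nu(ds)}{s}\,[1-G_A(s)],\qquad
f_AR_A=\frac2{\sigma_N}\int\frac{\nu(ds)}{s}\,[G_A(s)-G_A(2s)] .
\]
The middle term of (\ref{sharp}) is therefore an average of $\kappa(s)$ with a
positive weight. A single channel realises any value $\kappa(s)$, so the
limits are sharp.

For similar profiles $G_{A'}(s)=G_A(\lambda s)\equiv k(\lambda)$. The function
$k$ is convex, because $(1-e^{-x})/x$ is convex. It is also concave as a
function of $1/\lambda$, because $\lambda k(\lambda)$ is concave. Compare $k$
with its chords through $\lambda=1$ and $\lambda=2$, first in the variable
$\lambda$ and then in $1/\lambda$. For $1\le\lambda\le2$ this gives
$\lambda-1\le\kappa\le2(1-1/\lambda)$. For other $\lambda$ both inequalities
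are reversed. The two values are approached as $s\to0$ and $s\to\infty$.
$\square$

\medskip
For $\Omega=0$ only the thickness enters (\ref{opt}). The proofs of Results 1
and 2 then apply to any family of similar profiles, with arbitrary phases. One
replaces $a$ by $\tau$, and $3\,d/d\ln A$ by $d/d\ln\tau$.

\section{Consequences for the experimental program}

The results hold at each $x_{Bj}$ and $Q^2$. They hold for each photon
polarisation and, by the same Schwarz inequalities, for positive combinations
such as $F_2$. They suggest the following measurements.
\begin{itemize}
\item \emph{The exponent of the $A$-dependence.} Suppose that
$\sigma_A\propto A^\alpha$ between uniform nuclei $A$ and $8A$. Then
$f_A\ge1-8^{\alpha-1}$. The values $\alpha=0.95$, $0.9$ and $2/3$ require gap
fractions of at least $0.098$, $0.187$ and $1/2$. If the difference in
shadowing survives at large $Q^2$, so must the gap events.

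\item \emph{Diffraction on lead.} Inequality (\ref{slope}) needs only the
inclusive $A$-scan and proton data. For lead $\delta_A\approx4.3\,f_N$, where
$f_N$ is the gap fraction on the nucleon \cite{GS}. The bound therefore sets a
minimum for the double ratio $f_A/f_N$ on which the models disagree.

\item \emph{Calcium and lead.} For similar profiles
$\tau\propto A/\langle r^2\rangle$. The charge radii \cite{radii} give
$A/\langle r^2\rangle=2.20$, $3.31$, $5.55$ and $6.87$~fm$^{-2}$ for O, Ca, Sn
and Pb, the four heavier ions proposed in \cite{Krasny}. Lead is $2.08$ times
as thick as calcium. If their profiles are taken as similar, Result 5 gives,
for $\eta=\Omega=0$,
\[
0.92\,(1-R_{\rm Pb}/R_{\rm Ca})\le f_{\rm Ca}\le0.97\,(1-R_{\rm Pb}/R_{\rm Ca}).
\]
The thicknesses of O and Ca add up to that of Sn within 1\%. These three ions
are thus suited to a test of (\ref{tri}) at small $x_{Bj}$.

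\item \emph{Structure functions with a gap veto.} Within the errors stated in
(\ref{main}) and (\ref{gen}), removing the coherent events from a sample gives
the inclusive ratio of a target twice as thick. For uniform nuclei a lead beam
then reaches $A=1664$. This doubles the range of $A^{1/3}$ considered in
\cite{Krasny}.
\end{itemize}

\section{Conclusions}

The unknown rescattering amplitudes that limit Gribov's theorem drop out when
nuclei are compared. The interference between two successive layers is a
scalar product of their diffractive amplitudes, and reciprocity makes both
norms measurable. Shadowing thus sets a minimum for the rate of rapidity gaps,
to all orders and at any coherence length. In the frozen, absorptive limit
this minimum is attained.

The results are exact within the multiple scattering framework of Section 3.
They do not include Fermi motion, $1/A$ corrections, or an $A$-dependent change
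of the bound nucleon. The parameter-free inequalities at finite coherence
length refer to uniform nuclei. For real nuclei they acquire the error term of
Result 4, which contains a quantity $w$ that is not directly measured. I have
not evaluated $\epsilon$ or $\kappa(s)$ for measured densities, and no
comparison with data has been made.

Within these limits, the relations are common to leading twist and saturation
models of rescattering. A violation beyond the stated corrections could not be
repaired by changing the dipole cross section or the Fock content of the
photon. It would show that the nucleus does not act as a succession of
separate nucleons.

\end{document}
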